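# Basins of convergence in the linear restricted four-body problem with angular velocity: an area law and non-converging orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the Newton–Raphson basins of the six equilibrium points of the planar linear restricted four-body problem. For every mass parameter $b>0$ and angular velocity $\omega>0$, each basin is shown to occupy an area $\pi R^2\,\Theta(\ln R)+O(\ln R)$ of the disc of radius $R$. Here $\Theta$ is strictly positive and periodic, with the universal period $\frac12\ln\frac32$. This proves and strengthens the numerical finding that all six basins have infinite area. Two other numerical findings do not extend to all values of the parameters. On an explicit open set of the $(b,\omega)$ plane, which meets the line $\omega=1$, the iteration has an attracting 2-cycle, and a positive fraction of the plane converges to no equilibrium. On an explicit curve, the tail of the number of iterations is bounded below by a power law, so it is not a Laplace tail.

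## 1. Introduction

The linear restricted four-body problem (LRFBP) is one of the simplest extensions of the circular restricted three-body problem [1]. Two equal primaries revolve on opposite sides of a central one, and a test particle moves in their field. The model goes back to Maranhão and Llibre [2]. Its equilibria and asymptotic orbits were examined in [3], and the equilibria of its photogravitational version in [4].

The equilibria of such systems are usually computed by the Newton–Raphson method, whose basins have been mapped numerically for the ring problem [5], the restricted three-body problem [6] and the restricted five-body problem [7], among others. The work closest to ours is that of Zotos [8], who treated the LRFBP with a free angular velocity. From grids of initial conditions, at eleven parameter pairs, he concluded that

- (C1) every initial condition converges to one of the six equilibria;
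- (C2) all six basins have infinite area;
- (C3) the tails of the histograms of the number of iterations are, to a first approximation, of Laplace type.

A later numerical study added a Manev potential to the model [9]. We know of no proof or disproof of any of these statements.

Rigorous results of this kind mostly concern holomorphic functions. For these, basins of finite and of infinite area were found in [10] and [11], and extraneous attracting cycles are classical [12]. For a rational map, Montel's theorem places every repelling fixed point on the boundary of every attracting basin [13]. This tool is unavailable for real maps of the plane, where the global theory is largely conjectural [14] and the convergence theorems are local, as in [15]. Indeed, in the restricted three-body problem only one basin is observed to have infinite area [6, 8].

In this paper we prove a quantitative form of (C2) for all $b,\omega>0$ (Theorem 1), and we show that (C1) and (C3) fail for explicit parameters (Theorems 2 and 3). The main step is a construction of preimages that takes the place of Montel's theorem.

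Section 2 describes the model, and Section 3 locates its equilibria. Section 4 deals with the basins, first for arbitrary parameters and then for a light central primary. The conclusions are collected in Section 5.

## 2. Properties of the mathematical model

In the synodic frame of [8] the primaries lie at $(0,0)$ and $(\mp\frac12,0)$, and the effective potential is

$$\Omega=\frac{1}{2(1+4b)}\left(\frac b{r_0}+\frac1{r_1}+\frac1{r_2}\right)+\frac{\omega^2}{2}(x^2+y^2),$$

where $r_i$ are the distances to the primaries. The value $\omega=1$ corresponds to Keplerian motion of the primaries.

The Newton–Raphson scheme commutes with dilations and ignores constant factors in the potential. We therefore double all lengths, so that $P_0=(0,0)$, $P_1=(-1,0)$ and $P_2=(1,0)$. With $z=(x,y)$ and $r=r_0=|z|$, we work with

$$V=\frac{r^2}{2}+\sum_{i=0}^2\frac{m_i}{r_i},\qquad m_1=m_2=m=\frac{4}{(1+4b)\omega^2},\qquad m_0=bm. \tag{1}$$

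Put $s_i=m_i/r_i^3$ and $t_i=m_i/r_i^5$, and define

$$\mu=1-s_0-s_1-s_2,\qquad d=s_2-s_1,$$
$$t=t_0+t_1+t_2,\qquad h=t_1+t_2,\qquad g=t_2-t_1 .$$

Both $d$ and $g$ have the sign of $x$. The gradient $F=\nabla V$ and the Hessian $H$ of $V$ are

$$F=(\mu x+d,\ \mu y), \tag{2}$$

$$H_{xx}=\mu+3(tx^2-2gx+h),\qquad H_{xy}=3y(tx-g),\qquad H_{yy}=\mu+3ty^2. \tag{3}$$

Note that $\operatorname{tr}H=2+\sum s_i>0$, and that $H$ is diagonal on both axes. The potential is invariant under reflection in either axis.

## 3. Position and type of the equilibrium points

The count of the equilibria is known [3, 8]. We rederive it because some signs will be needed later.

On the $x$ axis $H_{xx}=1+2\sum s_i>0$. Hence $F_x$ increases from $-\infty$ to $+\infty$ on each of the four intervals cut out by the primaries. This gives $L_1$ between $P_0$ and $P_2$, $L_2$ beyond $P_2$, and their mirror images $L_4$ and $L_3$. On the segments $(P_0,L_1]$ and $(P_2,L_2]$ we have $F_x\le0$ and $d>0$, so $H_{yy}=\mu<0$ there.

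Off the $x$ axis, $F=0$ forces $\mu=d=0$, and hence $x=0$. Since $\mu(0,y)$ increases from $-\infty$ to $1$ for $y>0$, we obtain exactly two more points, $L_5=(0,y_5)$ and $L_6=-L_5$. At these points $H=\operatorname{diag}(3h,3ty^2)$. All six equilibria are thus nondegenerate.

The function $H_{xx}(0,y)=\mu+3h$ tends to $-\infty$ as $y\to0^+$ and is positive at $y_5$. We denote its first positive zero by $y_*$, so that

$$0<y_*<y_5,\qquad H_{xx}(0,y)<0\quad\text{for }0<y<y_*. \tag{4}$$

## 4. The basins of attraction

The Newton–Raphson map

$$\mathcal N(z)=z-H(z)^{-1}F(z)$$

is defined away from the primaries, wherever $\det H\ne0$. The basin $B_j$ consists of the points whose orbits are defined forever and converge to $L_j$. By nondegeneracy $B_j$ is open. It is also *completely invariant*: a point $z$ of the domain of $\mathcal N$ lies in $B_j$ if and only if $\mathcal N(z)$ does.

We write $D_R$ for the disc of radius $R$ about the origin, and $|A|$ for the area of a set $A$. The first result shows that a basin far from the primaries is a copy of the same basin near $P_0$.

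**Proposition 1.** *Let $B$ be an open, completely invariant set with $P_0$ in its closure. Then*

$$|B\cap D_R|=\pi R^2\,\Theta(\ln R)+O(\ln R)\qquad(R\to\infty), \tag{5}$$

*where $\Theta$ is continuous, strictly positive and periodic with period $\frac12\ln\frac32$.*

*Proof.* Near the origin $V=m_0/r+U$, with $U$ analytic and even. The Hessian of $m_0/r$ has eigenvalues $2m_0/r^3$ and $-m_0/r^3$, so $H^{-1}=O(r^3)$. The contributions of $m_0/r$ to $F+\frac12Hz$ cancel. Therefore

$$\mathcal N(z)-\tfrac32z=-H^{-1}\left(\nabla U+\tfrac12(D^2U)z\right)=O(r^4),\qquad D\mathcal N=\tfrac32I+O(r^3).$$

So $\mathcal N$ extends to a $C^1$ map with a repelling fixed point at $P_0$. We linearize it by Koenigs' construction [13].

The local inverse $\psi$ is a contraction with $D\psi=\frac23(I+O(r^3))$. The derivative of $(\frac32)^n\psi^n$ is a product of factors $I+O(|\psi^k(z)|^3)$, and these products converge uniformly. Hence $(\frac32)^n\psi^n$ converges in $C^1$ to a local diffeomorphism $\phi$ with

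$$\phi(0)=0,\qquad D\phi=I+O(r^3),\qquad \phi\circ\mathcal N=\tfrac32\phi .$$

By complete invariance, $\phi(B)$ agrees on a punctured neighbourhood of $0$ with an open set $B'\subset\mathbb R^2\setminus\{0\}$ satisfying $\frac32B'=B'$. This set is nonempty because $P_0\in\overline B$.

At infinity $H=I+O(r^{-3})$, and

$$Hz-F=\sum_i\Big[3t_i\big((z-P_i)\cdot z\big)(z-P_i)-s_iP_i\Big].$$

When the sum is expanded for large $r$, the terms linear in $P_i$ cancel, since $\sum m_iP_i=0$. With $\iota(z)=3(m_0+2m)z/r^3$ we get

$$\mathcal N=\iota+O(r^{-4}),\qquad D\mathcal N=D\iota+O(r^{-5}). \tag{6}$$

The first two derivatives of $\iota^{-1}$ at $\iota(z)$ are $O(r^3)$ and $O(r^5)$. Thus $\chi=\iota^{-1}\circ\phi\circ\mathcal N$ satisfies

$$\chi(z)=z+O(r^{-1}),\qquad D\chi=I+O(r^{-2}),$$

and is a diffeomorphism between neighbourhoods of infinity.

For large $r$, we have $z\in B$ if and only if $\chi(z)\in B'':=\iota^{-1}(B')$. We change variables by $\chi$. The displacement of the circle $r=R$ changes the area by $O(1)$, and the Jacobian changes it by $O(\ln R)$. So

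$$|B\cap D_R|=|B''\cap D_R|+O(\ln R).$$

Finally, $\iota$ is homogeneous of degree $-2$, so the nonempty open set $B''$ is invariant under dilation by $\sqrt{3/2}$. The function $\Theta(\ln R)=|B''\cap D_R|/(\pi R^2)$ therefore has the stated properties. ∎

### 4.1 Case I: Arbitrary mass parameter and angular velocity

**Theorem 1.** *For all $b>0$ and $\omega>0$, the primary $P_0$ lies on the boundary of each of the six basins. Consequently each $B_j$ obeys the law (5) with a strictly positive function $\Theta_j$. In particular, it has infinite area and positive lower density in the plane.*

We shall construct in each basin a backward orbit that tends to $P_0$. For $w=(\xi,\eta)$ put

$$\Phi(z,w)=F(z)+H(z)(w-z).$$

When $\det H(z)\neq0$, the equation $\Phi(z,w)=0$ is equivalent to $\mathcal N(z)=w$. We begin on the axes.

**Lemma 1.** *Let $J$ be one of the open segments $(P_0,L_1)$, $(P_2,L_2)$, $(P_0,L_5)$. All but countably many points of $J$ have a backward orbit in $J$ that converges to the primary at the end of $J$.*

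*Proof.* Let $s$ be the coordinate along $J$, let $\alpha$ be the coordinate of the primary, and let $f$ be the component of $F$ along the axis. Then $f<0$ on $J$. As $s\to\alpha^+$, we have $f\sim-m_i(s-\alpha)^{-2}$ and $f'\sim2m_i(s-\alpha)^{-3}$.

For $v\in J$, the function $f(s)+f'(s)(v-s)$ tends to $+\infty$ as $s\to\alpha^+$ and is negative at $s=v$. It therefore vanishes at some $s\in(\alpha,v)$, and there $f'(s)\neq0$. Repeating this gives a decreasing sequence. Its limit is $\alpha$, since any other limit would be a zero of $f$ in $J$.

The sequence is a backward orbit of $\mathcal N$ provided that the transverse entry of $H$ does not vanish along it. On the two horizontal segments this entry is $\mu<0$. On the vertical one it is $H_{xx}(0,y)$, which is analytic and has countably many zeros. It suffices to exclude the forward images of those zeros under $s\mapsto s-f/f'$. ∎

This will settle $B_1$ and $B_5$. For $B_2$ it leads only to $P_2$, and we must leave the axis to go on to $P_0$. Define

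$$E=\frac{F_x}{x}=\mu+\frac dx,$$

extended to the $y$ axis by $E=H_{xx}$.

**Lemma 2.** *For $x>0$, $y>0$ and $r<1$:*

*(a) $3(h-xg)\ge d/x$;*

*(b) $3gy^2\le5r^2d$;*

*(c) along each circle $r=\mathrm{const}$, $E$ is strictly increasing in $x\in[0,r]$.*

*Proof.* Let $\nu=1+r^2<2$, so that $r_1^2=\nu+2x$ and $r_2^2=\nu-2x$. Let $\sigma=r_2/r_1\in(0,1)$.

(a) Since $d=t_2r_2^2-t_1r_1^2=\nu g-2xh$, the claim is equivalent to $g/h\le5x/(\nu+3x^2)$. Put $\gamma=2x/\nu=(1-\sigma^2)/(1+\sigma^2)$. Then

$$\frac gh=\frac{1-\sigma^5}{1+\sigma^5},\qquad \frac{5x}{\nu+3x^2}=\frac{10\gamma}{4+3\nu\gamma^2}\ge\frac{5\gamma}{2+3\gamma^2}=\frac{5(1-\sigma^4)}{5-2\sigma^2+5\sigma^4}.$$

The claim follows from the identity

$$5(1-\sigma^4)(1+\sigma^5)-(1-\sigma^5)(5-2\sigma^2+5\sigma^4)=2\sigma^2(1-\sigma)^3(1+3\sigma+\sigma^2).$$

(b) We have $g/d=r_2^{-2}(1-\sigma^5)/(1-\sigma^3)\le\frac53r_2^{-2}$. Also $y\le r\,r_2$, because $y$ is twice the area of the triangle $P_0P_2z$.

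(c) With $u(x)=(1-x)(\nu-2x)^{-3/2}$ we have

$$E=1-\frac{m_0}{r^3}+m\,\frac{u(x)-u(-x)}{x}.$$

Write $(1-X)^{-3/2}=\sum c_kX^k$, where the $c_k$ are positive and increasing. For $k\geq1$ the coefficient of $x^k$ in $u$ is

$$\nu^{-3/2}(2/\nu)^{k-1}\,(2c_k/\nu-c_{k-1})>0.$$

The series converges for $|x|\le r<\nu/2$. Hence $(u(x)-u(-x))/x$ is a series in $x^2$ with positive coefficients. ∎

We next determine the sign of the tangential component of $\Phi$,

$$T(z,w)=y\,\Phi_x-x\,\Phi_y .$$

**Lemma 3.** *Let $z$ and $w$ lie in the open first quadrant, with*

$$r<1,\qquad r\le|w|\le\tfrac98,\qquad \arg w\le\arg z .$$

*If $\arg z=\arg w$, or if $E(z)\ge0$, then $T(z,w)>0$. In particular, $T(z,w)=0$ implies $\mu(z)<0$.*

*Proof.* We use the identity

$$T=E\,(y\xi-x\eta)+y\Big(3(h-xg)-\frac dx\Big)(\xi-x)+\Big[d\eta-3gy^2(\eta-y)\Big]. \tag{7}$$

To check it, note that both sides are affine in $w$ and equal $yd$ at $w=z$. By (3), on both sides the coefficient of $\xi$ is $\mu y+3y(h-xg)$ and that of $\eta$ is $-\mu x-3gy^2$.

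The hypotheses give $y\xi-x\eta\ge0$, with equality when the arguments agree. They also give $\xi\ge x$, so the second term of (7) is nonnegative by Lemma 2(a).

The square bracket is positive if $\eta\le y$. If $\eta>y$, we use Lemma 2(b) and $y/\eta\ge r/|w|\ge8r/9$ to bound it below by

$$d\eta\left[1-5r^2\left(1-\tfrac89r\right)\right]\ge\frac{d\eta}{16}>0,$$

the minimum being attained at $r=\frac34$. This proves the first assertion. The second follows because $\mu<E$. ∎

Preimages will come from the Poincaré–Miranda theorem [16]. It states that two continuous functions on a rectangle have a common zero if the first is $\ge0$ and $\le0$, respectively, on one pair of opposite sides, and the second is so on the other pair.

**Lemma 4.** *Let $w$ lie in the open first quadrant, with $|w|\le\frac98$. Let $0<\rho\le\min(|w|,y_*)$ and $\rho<1$. Suppose that $\Phi_y<0$ at every zero of $T(\cdot,w)$ on the arc*

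$$r=\rho,\qquad \arg w\le\arg z\le\pi/2 .$$

*Then there is a point $z$ with $0<r<\rho$, $\arg w<\arg z<\pi/2$, $\det H(z)\ne0$ and $\mathcal N(z)=w$.*

*Proof.* Consider the polar rectangle $\varepsilon\le r\le\rho$, $\arg w\le\arg z\le\pi/2$. On the side $\arg z=\arg w$ we have $T>0$, by Lemma 3. On the $y$ axis, $T=y\xi H_{xx}(0,y)\le0$ by (4), strictly so for $r<\rho$.

Let $Q=z\cdot\Phi$. Near the origin

$$Q=\frac{2m_0\,z\cdot w}{r^3}-\frac{3m_0}{r}+O(r),$$

and $z\cdot w\ge r\eta$ in the rectangle. So $Q>0$ on the inner arc if $\varepsilon$ is small.

At a zero of $T$ on the outer arc, $\Phi=Qz/r^2$, so $Q<0$ by hypothesis. By compactness, $Q-K|T|<0$ on the whole outer arc for some $K>0$. We apply the Poincaré–Miranda theorem to

$$T\qquad\text{and}\qquad Q-K|T|\,\frac{r-\varepsilon}{\rho-\varepsilon}.$$

It yields a point $z$ with $T=Q=0$, that is, $\Phi(z,w)=0$. The signs found above show that $z$ is interior. By Lemma 3, $\mu(z)<0$.

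Suppose that $H(z)$ is singular. Its trace is positive, and its range contains the nonzero vector $F=H(z-w)$. Hence $H=\kappa FF^{\mathsf T}$ with $\kappa>0$. For every $w'$ we then have $\Phi(z,w')=H(w'-w)$, and so

$$T(z,w')=\kappa\,yd\;F\cdot(w'-w).$$

Take $w'=(\xi',\eta')=|w|z/r$. Lemma 3 gives $T(z,w')>0$. On the other hand, $z\cdot(w'-w)\ge0$ and $\xi'\le\xi$, so by (2)

$$F\cdot(w'-w)=\mu\,z\cdot(w'-w)+d\,(\xi'-\xi)\le0 .$$

This contradiction shows that $\det H(z)\neq0$. ∎

Let $S$ be the open quarter disc $x>0$, $y>0$, $r<\min(1,y_*)$.

**Proposition 2.** *(a) Every $w\in S$ has a preimage $z\in S$ with $|z|<|w|$ and $\arg z>\arg w$.*

*(b) Every $w$ that is sufficiently close to $P_2$ and has $\eta>0$ has a preimage in $S$.*

*Proof.* We verify the hypothesis of Lemma 4, using

$$\Phi_y=\mu\eta+3y\big[(tx-g)(\xi-x)+ty(\eta-y)\big]. \tag{8}$$

If $\rho<y_*$, every zero of $T$ on the arc has $x>0$, and hence $\mu<0$ by Lemma 3. In that case it suffices to show that the bracket in (8) is $\le0$.

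(a) Take $\rho=|w|$. The bracket equals $t\,z\cdot(w-z)-g(\xi-x)$. On the arc, $z\cdot(w-z)\le0$ and $\xi\ge x$, as required.

(b) Suppose first that $y_*<1$, and take $\rho=y_*$. By Lemma 2(c), $E>E(0,y_*)=0$ at the points of the arc with $x>0$, so $T>0$ there. At the remaining point $(0,y_*)$ we have $\mu=-3h<0$. Thus $\Phi_y=\mu\eta+3ty_*^2(\eta-y_*)<0$ whenever $0<\eta<y_*$.

Suppose now that $y_*\ge1$. In the unit disc $r_2^2\le2(1-x)$, so

$$tx-g=t_0x+t_1(1+x)-t_2(1-x)\le t_0x+t_1(1+x)-\frac{m}{2r_2^3}.$$

Hence there is $x_0\in(0,1)$ such that $tx-g<0$ at all points of the open unit disc with $x\ge x_0$. Choose $\rho<1$ with $\rho^2>x_0$.

For $w=P_2$ the bracket in (8) is $(tx-g)(1-x)-ty^2$. On the closed quarter circle $r=\rho$ it is negative where $x\ge x_0$. Elsewhere on this circle it is at most $t(x-\rho^2)<0$. By compactness it remains negative for all $w$ near $P_2$. ∎

*Proof of Theorem 1.* By Lemma 1, $P_0$ lies in the closures of $B_1$ and $B_5$, and $P_2$ lies in the closure of $B_2$. Since $B_2$ is open, it contains a point $w_0$ to which Proposition 2(b) applies.

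Proposition 2 then gives a backward orbit $w_1,w_2,\ldots$ in $S\cap B_2$, with decreasing moduli and increasing arguments. This orbit converges to a point $w_\infty$ with $|w_\infty|<\min(1,y_*)$.

If $w_\infty\neq P_0$, its ordinate is positive, and the relation $\Phi(w_{n+1},w_n)=0$ gives $F(w_\infty)=0$ in the limit. Then $w_\infty=L_5$, which contradicts $y_*<y_5$. So $P_0\in\overline{B_2}$.

The other three basins are mirror images of these. As $P_0$ belongs to no basin, it lies on all six boundaries, and Proposition 1 gives (5). ∎

The condition $b>0$ cannot be dropped. For $b=0$ and $\omega\ne2\sqrt2$, the origin is a nondegenerate equilibrium. By (6) its basin contains a neighbourhood of infinity, so all other basins are bounded. This explains the contrast with the three-body problem noted in [8].

### 4.2 Case II: Light central primary

We now look for orbits that never reach an equilibrium. For $p\ge4$ and $0<q<2/(5p-2)$, define $b$ and $\omega$ by

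$$b=\frac{q^{5/2}(p-2-2q)}{(1+q)^{7/2}},\qquad \frac{(1+4b)\omega^2}{4}=\frac{2+2q-5pq}{(1+q)^{7/2}}. \tag{9}$$

Note that $q<\frac19$ throughout.

**Theorem 2.** *Let $\mathcal P$ be the set of pairs $(b,\omega)$ given by (9) with $4<p<\frac{20}3$. The set $\mathcal P$ is open and meets every line $\omega=\mathrm{const}\in(0,2\sqrt2)$. For $(b,\omega)\in\mathcal P$, the points $(0,\pm\sqrt q)$ form an attracting 2-cycle of $\mathcal N$. The basin of this cycle obeys (5) with $\Theta>0$. Hence the initial conditions that converge to no equilibrium have infinite area and positive lower density.*

*Proof.* On the $y$ axis,

$$\mathcal N(0,y)=\Big(0,\ \frac{3ty^3}{\mu+3ty^2}\Big).$$

The point $(0,y)$, $y>0$, is therefore sent to $(0,-y)$ exactly when $\mu=-6ty^2$, provided $H_{xx}\neq0$. Since $\mathcal N$ is odd, this gives a 2-cycle.

Put $q=y^2$ and $\lambda=m(1+q)^{-7/2}$, and define $p$ by $t=p\lambda$. Then $h=2(1+q)\lambda$ and

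$$\frac{m_0}{y^5}=t-h=(p-2-2q)\lambda,$$

which is the first equation in (9). Since $1-\mu=(t-h)q+h(1+q)$, the condition $\mu=-6tq$ becomes $1=(2+2q-5pq)\lambda$. By (1), this is the second equation in (9).

At the cycle, (3) and its derivatives along the axis give

$$H_{xx}=6(1+q-pq)\lambda>0,\qquad H_{yy}=-3pq\lambda<0,$$

$$\partial_yH_{xx}=3y\Big(t-\frac{5h}{1+q}\Big)=3y(p-10)\lambda,\qquad \partial_yH_{yy}=-6yt+\frac{15yh}{1+q}=6y(5-p)\lambda .$$

In general $D\mathcal N(z)v=H^{-1}D^3V[v,H^{-1}F]$, and here $H^{-1}F=(0,2y)$. So at both points of the cycle

$$D\mathcal N=2y\,H^{-1}\partial_yH=\operatorname{diag}\left(-\frac{q(10-p)}{1+q-pq},\ \ 4-\frac{20}{p}\right). \tag{10}$$

The second entry has modulus less than $1$ exactly when $4<p<\frac{20}3$. The first then has modulus less than $1$ because $q<\frac19$. The cycle is thus attracting.

By the implicit function theorem, the fixed point of $-\mathcal N$ on the axis persists when $(b,\omega)$ is perturbed, and $p$ and $q$ vary continuously. Hence $\mathcal P$ is open. For fixed $p$, we have $\omega\to2\sqrt2$ as $q\to0$ and $\omega\to0$ as $q\to2/(5p-2)$. So every intermediate value of $\omega$ occurs.

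Finally, $\mu<0$ at the cycle, so $\sqrt q<y_5$. The basin of the cycle is open and completely invariant, and it contains an interval of $(P_0,L_5)$. Lemma 1 and Proposition 1 complete the proof. ∎

For example, take the Keplerian case $\omega=1$ and $p=5$. Equations (9) reduce to

$$2-23q=\tfrac14(1+q)^{7/2}+q^{5/2}(3-2q).$$

The difference of the two sides changes sign between $q=0.07$ and $q=0.075$, which gives $b\approx0.003$.

Throughout $\mathcal P$ we have

$$b<(p-2)\Big(\frac{2}{5p-2}\Big)^{5/2}\le\frac2{243}.$$

Thus $\mathcal P$ lies inside the range $b\in(0,100]$, $\omega\in(0,5]$ considered in [8], but below the values $b\ge0.1$ at which basins were computed there.

We turn to the number $N(z)$ of iterations needed to come within a fixed tolerance of an equilibrium. A Laplace tail means that the area of $\{n<N<\infty\}$ in the scanned window decays exponentially in $n$. This fails at $p=4$, where the cycle is neutral. The mechanism is the slow passage near a tangency that is familiar from intermittency [17].

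**Theorem 3.** *Let $(b,\omega)$ be given by (9) with $p=4$ and $0<q<\frac19$. Let $W$ be any neighbourhood of $z_c=(0,\sqrt q)$, and let the tolerance be smaller than the distance from $z_c$ to the equilibria. Then there are $c,\beta>0$ such that*

$$\big|\{z\in W\cap(B_5\cup B_6):\ N(z)>n\}\big|\ge c\,n^{-\beta}\qquad\text{for all }n\ge1 .$$

*Proof.* Put $y_c=\sqrt q$ and $\mathcal M=-\mathcal N$. The set $B_5\cup B_6$ is completely invariant under $\mathcal M$. The point $z_c$ is fixed by $\mathcal M$, and (10) gives $\|D\mathcal M(z_c)\|=1$.

Let $y_p\in(y_c,y_5)$ be the first zero of $H_{yy}(0,y)$ beyond $y_c$. For $y_c\le y<y_p$, the map $\mathcal M$ acts on the axis by

$$f(y)=y+\frac{y\,\Psi(y)}{|H_{yy}|},\qquad \Psi=\mu+6ty^2=1+\frac{5m_0}{y^3}+\frac{2m(5y^2-1)}{(1+y^2)^{5/2}},$$

and $f\to\infty$ as $y\to y_p$. Clearly $\Psi>0$ for $y^2\ge\frac15$. Moreover,

$$\Psi'=\frac{15m}{y^4}\left[\frac{2y^5(1-y^2)}{(1+y^2)^{7/2}}-b\right].$$

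The bracket vanishes at $y_c$, by (9). Its first term has a positive logarithmic derivative for $y^2\le\frac15$. Hence $\Psi(y_c)=\Psi'(y_c)=0$, $\Psi''(y_c)>0$, and $\Psi>0$ for $y>y_c$.

It follows that every $v>y_c$ has an $f$-preimage in $(y_c,\min(v,y_p))$, and that successive preimages decrease to $y_c$. Start near $y_5$, avoiding countably many values as in Lemma 1. We obtain points $z_k=(0,y_c+v_k)\in B_5\cup B_6$ with $\mathcal M(z_{k+1})=z_k$ and $v_k\downarrow0$.

For some $a>0$ and all large $k$ we have $v_k\ge v_{k+1}+av_{k+1}^2$. Therefore $1/v_{k+1}-1/v_k\ge a/2$ for large $k$, and so $v_k=O(1/k)$.

Consequently there is $K\ge1$ such that, for large $k$, $\|D\mathcal M\|\le1+K/k$ on the disc of radius $1/k$ about $z_{k+1}$. Let $C_k$ be the disc of radius $\delta k^{-K}$ about $z_k$, where $0<\delta\le1$. Since $1+K/k\le(1+1/k)^K$, we have $\mathcal M(C_{k+1})\subset C_k$ for all $k\ge k_0$.

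Take $k_0$ so large that these discs lie in $W$ and outside the tolerance of every equilibrium. Then take $\delta$ so small that $C_{k_0}\subset B_5\cup B_6$. Every point of $C_{k_0+n}$ converges to $L_5$ or $L_6$ and has $N>n$. The area of this disc is $\pi\delta^2(k_0+n)^{-2K}$, which proves the claim with $\beta=2K$. ∎

## 5. Discussion and conclusions

We have examined by analytical means three conclusions that had been reached numerically for the Newton–Raphson basins of the LRFBP. The outcome is as follows.

1. For all $b,\omega>0$, the central primary is a common boundary point of the six basins.
2. Each basin has positive lower density in the plane. Its area in a disc of radius $R$ is $\pi R^2\Theta_j(\ln R)+O(\ln R)$. This establishes (C2), in a stronger form, on the whole parameter range.
3. The far-field pattern is asymptotically invariant under dilation by $\sqrt{3/2}$, whatever the values of $b$ and $\omega$.
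4. For every $\omega<2\sqrt2$, including $\omega=1$, there is an interval of values of $b$ for which a positive fraction of the plane is attracted to a 2-cycle. So (C1) is false in general, even after discarding sets of measure zero.
5. On the curve $p=4$ the tail of the number of iterations is at least a power of $n$. So (C3) is not a general law.

The proof of Theorem 1 uses only the form (1) of the potential, with arbitrary $m_0,m>0$. It therefore also covers the symmetric photogravitational problem [4], provided that gravity exceeds radiation pressure for each primary.

We have not determined whether almost every initial condition converges for the larger values of $b$ used in [8], nor whether the functions $\Theta_j$ are nonconstant. It would also be of interest to extend the construction of Section 4.1 to ring configurations with three or more peripheral primaries.
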